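\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\ids}{\mathcal{N}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}

\title[Lifshitz tails at the Landau levels]{A short proof of Lifshitz
  tails at the Landau levels for alloy type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Klopp's theorem on the
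  Lifshitz tails of the 2D Landau Hamiltonian with an alloy-type
  potential whose single site potential has Gaussian or faster
  decay. The proof rests on Jensen's inequality and needs neither a
  periodic approximation nor eigenvalue asymptotics. It also gives a
  sharper result: the density of states measure of the energies within
  $E$ of a Landau level that is a band edge lies between
  $e^{-C\ln^2E}$ and $e^{-c\ln^2E}$.
  \vskip.5cm\noindent \textsc{R\'esum\'e.} Nous red\'emontrons, \`a
  l'aide de l'in\'egalit\'e de Jensen, le th\'eor\`eme de Klopp sur
  les asymptotiques de Lifshitz aux niveaux de Landau. L'argument
  fournit en outre l'ordre de grandeur exact, $\ln^2E$, de l'exposant.
\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}
\label{sec:intro}

Fix $b>0$ and let $A(x)=\frac b2(-x_2,x_1)$. The Landau Hamiltonian
\begin{equation*}
  H_0:=(-i\nabla-A)^2-b
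\end{equation*}
is self-adjoint in $L^2(\R^2)$, and its spectrum is made of the Landau
levels $2bq$, $q\in\N=\{0,1,\dots\}$. We study
$H_\omega:=H_0+V_\omega$, where
\begin{equation*}
  V_\omega(x):=\sum_{\gamma\in\Z^2}\omega_\gamma u(x-\gamma).
\end{equation*}
Writing $D(x,R)$ for the open disk with center $x$ and radius $R$, we
require the following.
\begin{itemize}
\item ${\bf H}_1$: There are $C>0$ and $x_0\in\R^2$ such that
  \begin{equation*}
    C^{-1}\car_{D(x_0,1/C)}(x)\leq u(x)\leq Ce^{-|x|^2/C},\quad x\in\R^2.
  \end{equation*}
\item ${\bf H}_2$: The $\omega_\gamma$ are i.i.d., bounded and not
  constant.
\end{itemize}
Let $\ids$ be the left-continuous integrated density of states (IDS)
of $H_\omega$, and let $\chi_\gamma$ be the characteristic function of
$\gamma+\Lambda_1$, where $\Lambda_1=(-\frac12,\frac12)^2$. The
measure $d\ids$ is given on bounded Borel sets $I$ by the
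Pastur-Shubin formula
\begin{equation}
  \label{eq:ps}
  d\ids(I)=\esp\tr\big(\chi_0\car_I(H_\omega)\chi_0\big),
\end{equation}
and its support is the almost sure spectrum $\Sigma$ of $H_\omega$
(see~\cite{PF,V}).

Two more assumptions make each Landau level an edge of $\Sigma$.
\begin{itemize}
\item ${\bf H}_3$: The law of $\omega_0$ has support
  $[\omega_-,\omega_+]$, with $\omega_-<\omega_+$ and
  $\omega_-\omega_+=0$.
\item ${\bf H}_4$: $M:=\esssup_\omega\sup_x|V_\omega(x)|<2b$.
\end{itemize}
In~\cite{K}, ${\bf H}_4$ is written $M_+-M_-<2b$, where $M_\pm$ are
the extreme values of $V_\omega$. This is the same condition, since
one of them is $0$ by ${\bf H}_3$. Put $s=1$ if $\omega_-=0$ and
$s=-1$ if $\omega_+=0$. Almost surely, $0\leq sV_\omega\leq M$, so
that
\begin{equation}
  \label{eq:gap}
  \Sigma\subset\{2bq+st;\ q\in\N,\ 0\leq t\leq M\}.
\end{equation}
We prove

\begin{Th}
  \label{thr:1}
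  Assume ${\bf H}_1$ -- ${\bf H}_4$, and that there are
  $C_0,\kappa>0$ with
  \begin{equation}
    \label{eq:law}
    p(t):=\pro(|\omega_0|\leq t)\sim C_0t^\kappa,\quad t\downarrow0.
  \end{equation}
  For every $q\in\N$, there are $C,c>0$ such that, for all small
  $E>0$,
  \begin{equation}
    \label{eq:main}
    e^{-C\ln^2E}\leq|\ids(2bq+sE)-\ids(2bq)|\leq e^{-c\ln^2E}.
  \end{equation}
  In particular,
  \begin{equation}
    \label{eq:loglog}
    \lim_{\substack{E\to0\\ 2bq+E\in\Sigma}}
    \frac{\ln\big|\ln|\ids(2bq+E)-\ids(2bq)|\big|}{\ln\big|\ln|E|\big|}=2.
  \end{equation}
\end{Th}

\noindent The limit~\eqref{eq:loglog} is the main theorem of
Klopp~\cite{K}. It had been conjectured by Klopp and Raikov~\cite{KR},
who showed that the upper limit is at most $2$ and that the lower
limit exceeds $1$. The proof in~\cite{K} takes from~\cite{KR} the
lower bound on the IDS and an approximation of $\ids$ by the IDS of
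periodic operators projected on a Landau level. It then enlarges the
obstacles by means of uniform asymptotics for the eigenvalues of
Toeplitz operators associated with disks, building
on~\cite{CHKR,RW}. The resulting upper bound is
$C_\eta\exp(-|\ln E|^{2-2\eta}/C_\eta)$ for every $\eta\in(0,1)$.

The proof below uses no result of these papers, and it removes the
loss $\eta$. It keeps from~\cite{K,KR} the projection on a Landau
level and the length scale $|\ln E|^{1/2}$. The idea is the
following. A state with energy within $E$ of $2bq$ is small near the
sites where $|\omega_\gamma|>E^{1/4}$. Once moved to the lowest Landau
level, it is a Gaussian times an entire function. Jensen's inequality
then shows that it is small wherever such sites are plentiful on the
scale $|\ln E|^{1/2}$. So it lives on the remaining set $B$
(Theorem~\ref{thr:2}). As the lowest Landau level holds $b/2\pi$
states per unit area, the density of these states is at most a
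constant times the density of $B$, which is the tail of a binomial
distribution.

The tools are classical. Lemma~\ref{le:jensen} adapts an argument from
the theory of dominating sets for spaces of analytic functions, which
goes back to Luecking~\cite{L1,L2}. For Fock spaces see~\cite{JPR,KO},
and for a related inequality on thick sets for $H_0$
see~\cite{PT}. Our random set is not thick, so we keep an exceptional
set $B$ in the inequality. We then count the states on $B$ with the
well-known cyclicity of the trace per unit volume. The lower bound
in~\eqref{eq:main} comes from the usual trial state argument.

\section{Counting the states}
\label{sec:count}

Fix $q\in\N$. The letters $C,c$ denote positive constants that may
change from line to line. Neither they nor the meaning of ``$E$
small'' depend on $\omega$. We write $|\mathcal O|$ for the area of a
set $\mathcal O$ and $\|\cdot\|_\HS$ for the Hilbert-Schmidt norm. For
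$E\in(0,1)$, set
\begin{equation*}
  P:=\car_{[2bq-E,2bq+E]}(H_\omega),\qquad
  n(E):=d\ids([2bq-E,2bq+E]).
\end{equation*}
By~\eqref{eq:ps},
$n(E)=\esp\|P\chi_0\|_\HS^2=\esp\|\chi_0P\|_\HS^2$.

We recall the textbook description of the Landau levels. Let $\Pi_j$
be the orthogonal projection on $\hil_j:=\Ker(H_0-2bj)$, a space of
smooth functions. With $z=x_1+ix_2$, $a=2\partial_{\bar z}+bz/2$ and
$a^*=-2\partial_z+b\bar z/2$, one has $H_0=a^*a=aa^*-2b$. Moreover:
\begin{itemize}
\item $\hil_0$ consists of the square integrable functions
  $F(z)e^{-b|z|^2/4}$ with $F$ entire. The kernel of $\Pi_0$ has
  modulus $\frac b{2\pi}e^{-b|x-y|^2/4}$, whence
  \begin{equation}
    \label{eq:area}
    \|\car_{\mathcal O}\Pi_0\|_\HS^2=\frac b{2\pi}|\mathcal O|.
  \end{equation}
\item $\hil_q$ contains $\bar z^qe^{-b|z|^2/4}$.
\item For $j\geq1$, $(2bj)^{-1/2}a$ maps $\hil_j$ isometrically into
  $\hil_{j-1}$. Thus
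  \begin{equation*}
    T:=\big((2b)^qq!\big)^{-1/2}a^q\,\Pi_q
  \end{equation*}
  satisfies $T=\Pi_0T$ and $\|T\psi\|=\|\Pi_q\psi\|$.
\item The magnetic translations $U_\gamma
  f(x)=e^{ib(\gamma_1x_2-\gamma_2x_1)/2}f(x-\gamma)$ commute with $a$
  and $a^*$, hence with $H_0$ and $T$.
\end{itemize}

By ${\bf H}_1$, we can fix $r\in(0,1/4)$ such that $u\geq c$ on
$D(x_0,2r)$. Define $R>0$ by $bR^2=r^2|\ln E|$, and introduce the
random sets
\begin{equation*}
  S:=\bigcup_{\gamma:\ |\omega_\gamma|>E^{1/4}}D(x_0+\gamma,r),\qquad
  B:=\big\{y\in\R^2;\ |S\cap D(y,R)|<r^2|D(y,R)|\big\}.
\end{equation*}
The upper bound in~\eqref{eq:main} will follow from a deterministic
statement.

\begin{Th}
  \label{thr:2}
  Assume ${\bf H}_1$ -- ${\bf H}_4$. For $E$ small and almost every
  $\omega$,
  \begin{equation*}
    \|\psi\|^2\leq2\,\|\car_BT\psi\|^2\quad\text{for all }\psi\in\Ran P.
  \end{equation*}
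\end{Th}

\noindent We postpone its proof to section~\ref{sec:proof} and first
derive Theorem~\ref{thr:1}.

\medskip\noindent\emph{The upper bound.} Let $G:=\car_BTP$.
Conjugating $G$ by $U_\gamma$, $\gamma\in\Z^2$, amounts to shifting
$\omega$ by $\gamma$, which preserves $\pro$. Hence
$\esp\|\chi_\gamma G\chi_0\|_\HS^2=\esp\|\chi_0G\chi_{-\gamma}\|_\HS^2$,
and summing over $\gamma$ gives
\begin{equation*}
  \esp\|G\chi_0\|_\HS^2=\esp\|\chi_0G\|_\HS^2.
\end{equation*}
Theorem~\ref{thr:2}, applied to the vectors $P\chi_0e_k$ with $(e_k)$
an orthonormal basis, yields
$\|P\chi_0\|_\HS^2\leq2\|G\chi_0\|_\HS^2$. On the other hand,
$\chi_0G=\car_{B\cap\Lambda_1}\Pi_0TP$ and $\|TP\|\leq1$. So,
by~\eqref{eq:area},
\begin{equation}
  \label{eq:count}
  n(E)\leq2\,\esp\|\car_{B\cap\Lambda_1}\Pi_0\|_\HS^2
  =\frac b\pi\int_{\Lambda_1}\pro(y\in B)\,dy.
\end{equation}
Fix $y$. The disks $D(x_0+\gamma,r)$ are disjoint, and the number $m$
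of those contained in $D(y,R)$ satisfies $m\geq\pi(R-1)^2\geq2R^2$
once $R\geq5$. If $y\in B$, fewer than $R^2$ of these $m$ disks lie in
$S$, so at least $m/2$ of them have $|\omega_\gamma|\leq E^{1/4}$.
There are at most $2^m$ possibilities for this subfamily. As
$4p(E^{1/4})\leq E^{\kappa/5}$ for small $E$ by~\eqref{eq:law}, we get
\begin{equation*}
  \pro(y\in B)\leq2^mp(E^{1/4})^{m/2}=\big(4p(E^{1/4})\big)^{m/2}
  \leq E^{\kappa R^2/5}.
\end{equation*}
With~\eqref{eq:count} and the definition of $R$, this proves
\begin{equation}
  \label{eq:upper}
  n(E)\leq\frac b\pi\exp\Big(-\frac{\kappa r^2}{5b}\ln^2E\Big).
\end{equation}

\medskip\noindent\emph{The lower bound.} Let $\phi\in\hil_q$ be the
normalized multiple of $\bar z^qe^{-b|z|^2/4}$. Both $u$ and $\phi$
have Gaussian decay, so there is $\alpha>0$ with
$\|u(\cdot-\gamma)\phi\|\leq Ce^{-2\alpha|\gamma|^2}$. Let $\Omega_E$
be the event that $|\omega_\gamma|\leq E^2$ at each of the at most
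$C|\ln E|$ sites where $e^{-\alpha|\gamma|^2}>E^2$. On $\Omega_E$, we
have $|\omega_\gamma|e^{-\alpha|\gamma|^2}\leq CE^2$ for \emph{all}
$\gamma$. Therefore
\begin{equation*}
  \|(H_\omega-2bq)\phi\|=\|V_\omega\phi\|
  \leq CE^2\sum_{\gamma\in\Z^2}e^{-\alpha|\gamma|^2}\leq CE^2,
\end{equation*}
and $\|\phi-P\phi\|\leq CE$ by the spectral theorem. For $E$ small, it
follows that $\|\chi_0P\|_\HS\geq\|\chi_0P\phi\|\geq\|\chi_0\phi\|/2>0$
on $\Omega_E$. Using~\eqref{eq:law}, we obtain
\begin{equation}
  \label{eq:lower}
  n(E)\geq c\,\pro(\Omega_E)\geq c\,p(E^2)^{C|\ln E|}\geq e^{-C\ln^2E}.
\end{equation}

\medskip\noindent\emph{Conclusion.} By~\eqref{eq:upper}, $d\ids$ has
no atom at $2bq$. By~\eqref{eq:gap}, the points of $\Sigma$ close to
$2bq$ are of the form $2bq+st$ with $t\geq0$. Hence, for $E$ small,
\begin{equation*}
  n(E/2)\leq|\ids(2bq+sE)-\ids(2bq)|\leq n(E).
\end{equation*}
Now~\eqref{eq:upper} and~\eqref{eq:lower} give~\eqref{eq:main}, and
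taking logarithms twice gives~\eqref{eq:loglog}.\qed

\section{The proof of Theorem~\ref{thr:2}}
\label{sec:proof}

Fix $\omega$ such that $s\omega_\gamma\geq0$ for all $\gamma$ and
$|V_\omega|\leq M$, and write $V=V_\omega$. We first show that a
vector of $\Ran P$ is close to a vector of $\hil_q$ on which $V$ is
small.

\begin{Le}
  \label{le:level}
  Let $E\leq b$, $\psi\in\Ran P$, $\|\psi\|=1$ and $f=\Pi_q\psi$. Then
  \begin{equation*}
    \|\psi-f\|+\|Vf\|\leq C\sqrt E.
  \end{equation*}
\end{Le}

\begin{proof}
  Set $K:=H_0-2bq$, so that $\|(K+V)\psi\|\leq E$. Since
  $\sigma(K)\subset2b\Z$, we have $\|(K+sb)\psi\|\geq b$. As
  $K+sb=(K+V)+s(b-|V|)$, it follows that $\|(b-|V|)\psi\|\geq b-E$.
  Squaring this gives
  \begin{equation*}
    \int_{\R^2}|V|\,(2b-|V|)\,|\psi|^2\,dx\leq2bE.
  \end{equation*}
  Because $|V|\leq M<2b$, we deduce $\|V\psi\|\leq C\sqrt E$. Then
  \begin{equation*}
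    2b\|\psi-f\|\leq\|K\psi\|\leq E+\|V\psi\|\leq C\sqrt E,
  \end{equation*}
  and finally $\|Vf\|\leq\|V\psi\|+M\|\psi-f\|\leq C\sqrt E$.
\end{proof}

\noindent Next, $T$ preserves local smallness. This is interior
elliptic regularity, and we include the usual Caccioppoli argument.

\begin{Le}
  \label{le:local}
  For all $f\in\hil_q$ and $y\in\R^2$, one has
  $\|\car_{D(y,r)}Tf\|\leq C\|\car_{D(y,2r)}f\|$.
\end{Le}

\begin{proof}
  The case $q=0$ is trivial. Let $h\in\hil_j$, $1\leq j\leq q$, and
  let $\zeta\in C_0^\infty(\R^2)$ be real. Since $a^*ah=2bjh$ and
  $2|\partial_z\zeta|=|\nabla\zeta|$,
  \begin{equation*}
    \|\zeta ah\|^2=\langle a^*(\zeta^2ah),h\rangle
    \leq2bj\|\zeta h\|^2+2\|\zeta ah\|\,\|h\nabla\zeta\|.
  \end{equation*}
  Hence $\|\zeta ah\|^2\leq4bj\|\zeta h\|^2+4\|h\nabla\zeta\|^2$. Thus
  the norm of $ah$ on a disk is controlled by the norm of $h$ on any
  larger concentric disk, with a constant independent of the center.
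  Apply this to $h=f,af,\dots,a^{q-1}f$, the radius going down from
  $2r$ to $r$ in $q$ equal steps.
\end{proof}

\noindent Lastly, in the lowest Landau level, smallness spreads from
$S$ to the complement of $B$.

\begin{Le}
  \label{le:jensen}
  For all $g\in\hil_0$,
  \begin{equation*}
    \|\car_{\R^2\setminus B}\,g\|^2
    \leq E^{r^2/4}\big(\|g\|^2+E^{-1/2}\|\car_Sg\|^2\big).
  \end{equation*}
\end{Le}

\begin{proof}
  We may assume $g\not\equiv0$. Denote by $[\,\cdot\,]_y$ the mean
  value over $D(y,R)$. The function
  $\ln|g(x)|^2+b|x|^2/2=\ln|F(z)|^2$ is subharmonic, and the mean
  value of $|x|^2$ over $D(y,R)$ is $|y|^2+R^2/2$. So
  \begin{equation*}
    \ln|g(y)|^2\leq\big[\ln|g|^2\big]_y+\frac{bR^2}4
    =\big[\ln|g|^2\big]_y+\frac{r^2}4|\ln E|.
  \end{equation*}
  Let $w$ be equal to $E^{-1/2}$ on $S$ and to $1$ elsewhere. If
  $y\notin B$, then $[\ln w]_y\geq\frac{r^2}2|\ln E|$. Therefore, by
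  the concavity of the logarithm,
  \begin{equation*}
    \ln|g(y)|^2\leq\big[\ln(w|g|^2)\big]_y-\frac{r^2}4|\ln E|
    \leq\ln\Big(E^{r^2/4}\big[w|g|^2\big]_y\Big).
  \end{equation*}
  Exponentiate and integrate over $y\notin B$. The lemma follows
  since, by Fubini's theorem,
  $\int_{\R^2}[w|g|^2]_y\,dy=\int_{\R^2}w|g|^2\,dx$.
\end{proof}

\noindent We can now prove Theorem~\ref{thr:2}. Let $\psi\in\Ran P$ be
normalized, and set $f=\Pi_q\psi$ and $g=T\psi=Tf\in\hil_0$. By
Lemma~\ref{le:level},
\begin{equation*}
  1-CE\leq\|f\|^2=\|g\|^2\leq1.
\end{equation*}
The disks $D(x_0+\gamma,2r)$ are disjoint. As the coupling constants
all have the same sign, $|V|\geq c|\omega_\gamma|$ on
$D(x_0+\gamma,2r)$. So Lemmas~\ref{le:local} and~\ref{le:level} give
\begin{equation*}
  \|\car_Sg\|^2
  \leq C\sum_{\gamma:\ |\omega_\gamma|>E^{1/4}}\|\car_{D(x_0+\gamma,2r)}f\|^2
  \leq CE^{-1/2}\|Vf\|^2\leq CE^{1/2}.
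\end{equation*}
By Lemma~\ref{le:jensen}, $\|\car_{\R^2\setminus B}\,g\|^2\leq
CE^{r^2/4}$. Hence, for $E$ small,
\begin{equation*}
  \|\car_BT\psi\|^2\geq1-CE-CE^{r^2/4}\geq\frac12,
\end{equation*}
which is the assertion of Theorem~\ref{thr:2}.\qed

\end{document}
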